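\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ltwo}{L^2(\bR)}
\newcommand{\Ltwotwo}{L^2(\bR^2)}
\newcommand{\Ltwod}{L^2(\bR^d)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Separability of Higher Rank Wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

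\begin{abstract}
Orthonormal wavelets in $L^2(\bR^2)$ are considered for independent
dyadic dilations of the two coordinates. We show, without assuming a
multiresolution analysis, that every such wavelet with compact support
is a tensor product. More generally we classify the wavelets with
exponential decay. Nonseparable examples exist for every exponential
rate, while faster decay forces separability up to a periodic
unimodular multiplier. We also show that a multiresolution analysis of
any rank with an integrable scaling function is separable, and we
construct a nonseparable one of rank two whose wavelet is in the
Schwartz class and whose scaling function is in $L^p$ for all $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

A function $\psi$ in $\Ltwotwo$ is a \emph{biscaled wavelet} if
\[
\{2^{(i+j)/2}\psi(2^ix-k,\,2^jy-l): i,j,k,l\in\bZ\}
\]
is an orthonormal basis. Such a basis is indexed by all the dyadic
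rectangles, and the standard examples come from tensor products
$\psi_1(x)\psi_2(y)$ of wavelets on the line. We are concerned with
whether there are any other well localised examples. For a single
dilation matrix there are many nonseparable wavelets with compact
support; see Ayache \cite{Aya} and Belogay and Wang \cite{BelWan}.

Olphert and Power \cite{OlpPow} developed a theory of multiresolution
analysis for $r$ commuting dilations, the case $r=2$ being that of a
biscaled multiresolution analysis, or BMRA. They proved that a
compactly supported scaling function of a BMRA in $\Ltwotwo$ is
separable \cite[Theorem 6.2]{OlpPow}. They also constructed
nonseparable BMRAs of Meyer type \cite[Section 7]{OlpPow}, whose
scaling functions and wavelets have discontinuous Fourier transforms,
and they left open how much decay is possible. We know of no later
improvement of these results.

On the line a theorem about scaling functions is also a theorem about
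wavelets, since Lemari\'e-Rieusset \cite{Lem} and Auscher \cite{Aus}
showed that well localised wavelets come from multiresolution
analyses. This principle fails in rank two, even for wavelets with
exponential decay, as we shall see. Nevertheless the multiresolution
hypothesis can be removed from the separability theorem. Our main
result, Theorem \ref{t:main}, includes the following statement.

\medskip
\emph{Every compactly supported biscaled wavelet is the tensor product
of two compactly supported wavelets on the line.}
\medskip

No smoothness is assumed. The result comes from a description of all
biscaled wavelets with exponential decay (Theorem \ref{t:class}). Up to
an interchange of the variables, they are given by
\begin{equation}\label{e:loop}
\hat\psi(\xi,t)=\hat w_t(\xi)\,\hat g(t),
\end{equation}
where $g$ is a wavelet on the line and $t\mapsto w_t$ is an analytic
loop, of period one, of wavelets on the line.

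We also find the exact rate of decay at which separability sets in.
Multiplying $\hat\psi$ by a periodic unimodular function always gives
another biscaled wavelet, and we call $\psi$ \emph{essentially
separable} if it arises in this way from a tensor product. If
$e^{c(|x|+|y|)}\psi$ is in $L^2$ for every $c$, then $\psi$ is
essentially separable (Theorem \ref{t:main}). For each fixed $c$ this
conclusion is false (Theorem \ref{t:exp}).

For multiresolution analyses the thresholds are different. A wavelet
which belongs to a BMRA is essentially separable as soon as it has any
exponential decay (Corollary \ref{c:bmra}). In every rank and
dimension, an integrable scaling function forces separability (Theorem
\ref{t:scaling}), which extends \cite[Theorem 6.2]{OlpPow}. On the
other hand there is a nonseparable BMRA whose wavelet is in the
Schwartz class and whose scaling function is in $L^p$ for all $p>1$
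(Theorem \ref{t:meyer}). This answers the question of decay raised in
\cite{OlpPow}.

The main difficulty is that the span of the negative dilates of a
biscaled wavelet need not be invariant under integer translations. Its
failure to be invariant in the two coordinate directions is measured by
two orthogonal subspaces. We show that these have integer dimensions,
with respect to a suitable trace, and that the dimensions have sum at
most one. So one of the two subspaces is zero. The rest of the argument
is function theory in one complex variable.

It matters here that there is a single generator, since the main
theorem fails for wavelet sets with two elements (Example
\ref{ex:two}). We have not been able to extend the dimension count to
three or more dilations. Whether compactly supported dyadic wavelets of
rank $r\ge3$ are always tensor products is left open.

The proofs use only basic facts about shift invariant spaces, traces
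and wavelets on the line. For these we refer to \cite{BDR},
\cite{Bow}, \cite{KadRin} and \cite{Dau}.

\section{Shift Invariant Spaces and Separability}

In this section we fix notation and compare two forms of separability.

\subsection{Preliminaries}
We write $\hat f(\zeta)=\int f(x)e^{-2\pi\ii\langle x,\zeta\rangle}dx$,
$T_kf=f(\cdot-k)$ and $\bT=\bR/\bZ$. An operator on $\Ltwod$ has
\emph{level} $n\ge0$ if it commutes with $T_k$ for all $k\in2^n\bZ^d$.
The same term is applied to a closed subspace through its projection,
and \emph{shift invariant} means of level $0$.

The level $n$ \emph{fibre} of $f$ at $\zeta$ is the sequence
$(\hat f(\zeta+m))_{m\in2^{-n}\bZ^d}$. We use the following standard
facts \cite{BDR}, \cite{Bow}. An operator $X$ of level $n$ acts
fibrewise, by operators $X^{(n)}(\zeta)$ on $\ell^2(2^{-n}\bZ^d)$. If a
subspace is generated by the $2^n\bZ^d$-translates of countably many
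functions, then almost all of its fibres are spanned by the fibres of
these functions. A shift invariant subspace $X$, with projection $E$,
has the \emph{dimension function} $d_X(\zeta)=\rank E^{(0)}(\zeta)$. It
has an \emph{orthonormal generator}, that is, a function whose integer
translates form an orthonormal basis of $X$, if and only if $d_X=1$
almost everywhere. Dimension functions multiply under tensor products.

The shift invariant space $S(f)$ generated by $f$ consists of the
functions in $L^2$ with transform $u\hat f$, where $u$ is measurable
and $\bZ^d$-periodic. Likewise $S(f)\otimes L^2$ consists of the
functions in $L^2$ with transform $u(\xi,\eta)\hat f(\xi)$, where $u$
is periodic in $\xi$.

Let $\E$ be the space of functions with \emph{exponential decay},
meaning that $e^{c|x|}f\in L^2$ for some $c>0$. If $f\in\E$ is nonzero
then $\hat f$ is real analytic, and so is nonzero almost everywhere.
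Fibres can also be described by the Zak transform
\[
Z_nf(\zeta)=\sum_{k\in2^n\bZ^d}e^{-2\pi\ii\langle k,\zeta\rangle}
f(\cdot+k)|_{[0,2^n)^d},
\]
which takes values in $L^2([0,2^n)^d)$. Note that $f\in\E$ if and only
if $Z_nf$ is real analytic, and that $f$ has compact support if and
only if $Z_nf$ is a trigonometric polynomial. The integer translates of
$f$ are orthonormal if and only if $\|Z_0f(\zeta)\|=1$ almost
everywhere.

\begin{lem}\label{l:generator}
If $f$ is a nonzero function on $\bR$ with exponential decay, then
$S(f)$ has an orthonormal generator with exponential decay.
\end{lem}

\begin{proof}
The analytic function $Z_0f$ has finitely many zeros $t_0$ in $\bT$.
Remove them by dividing by powers of $e^{2\pi\ii t}-e^{2\pi\ii t_0}$,
and then divide the resulting function by its pointwise norm.
\end{proof}

\begin{lem}\label{l:compact}
Let $f\in\Ltwod$ have compact support and orthonormal integer
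translates. Suppose that $S(f)=X_1\otimes\dots\otimes X_r$ for closed
subspaces $X_\nu\subseteq L^2(\bR^{d_\nu})$. Then
$f=f_1\otimes\dots\otimes f_r$, where $f_\nu$ is a compactly supported
orthonormal generator of $X_\nu$.
\end{lem}

\begin{proof}
The spaces $X_\nu$ are shift invariant and their dimension functions
have product one. So they have orthonormal generators $f_\nu$, and
\[
Z_0f(\zeta)=u(\zeta)\,Z_0f_1(\zeta_1)\otimes\dots\otimes Z_0f_r(\zeta_r)
\]
almost everywhere, with $|u|=1$. Fix the variables other than
$\zeta_\nu$ so that this holds for almost all $\zeta_\nu$, and take the
partial inner product with the other tensor factors. We find that a
unimodular multiple of $Z_0f_\nu$ is a trigonometric polynomial. Thus
each $f_\nu$ may be chosen with compact support. For this choice
$u=\langle Z_0f,\bigotimes_\nu Z_0f_\nu\rangle$ is a trigonometric
polynomial. Since $u\bar u=1$ it is a unit in the ring of Laurent
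polynomials, and so a monomial, which we absorb by translating and
rescaling the $f_\nu$.
\end{proof}

\subsection{Biscaled wavelets}
Let $Df(x)=\sqrt2f(2x)$ on $\Ltwo$. A \emph{wavelet} on the line is a
function $w$ for which $\{D^iT_kw:i,k\in\bZ\}$ is an orthonormal basis.
On $\Ltwotwo=\Ltwo\otimes\Ltwo$ put $D_A=D\otimes I$ and
$D_B=I\otimes D$. For a biscaled wavelet $\psi$ put
\[
W_{i,j}=D_A^iD_B^jS(\psi).
\]
Then $\Ltwotwo$ is the orthogonal sum of these spaces, and $W_{i,j}$ is
invariant under translation by $2^{-i}\bZ\times2^{-j}\bZ$.

\begin{defn}
A biscaled wavelet $\psi$ is \emph{essentially separable} if $W_{0,0}$
is the tensor product of two closed subspaces of $\Ltwo$.
\end{defn}

In this case the factors have orthonormal generators $\psi_1,\psi_2$,
as in the last proof. Since $\psi_1\otimes\psi_2$ is a biscaled
wavelet, $\psi_1$ and $\psi_2$ are wavelets. Thus the definition is
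equivalent to a factorisation
\begin{equation}\label{e:esssep}
\hat\psi(\xi,t)=u(\xi,t)\hat\psi_1(\xi)\hat\psi_2(t)
\end{equation}
with $\psi_1,\psi_2$ wavelets and $u$ unimodular and $\bZ^2$-periodic.

\subsection{Higher rank multiresolution analysis}
We recall the definition from \cite{OlpPow}. Let
$\bR^d=\bR^{d_1}\times\dots\times\bR^{d_r}$, and let $A_\nu$ act as an
expansive integer matrix on the $\nu$th factor and as the identity on
the others. Put $D_\nu f=|\det A_\nu|^{1/2}f\circ A_\nu$. A
\emph{multiresolution analysis of rank $r$} is a family of spaces
\[
V_j=D_1^{j_1}\cdots D_r^{j_r}S(\phi),\qquad j\in\bZ^r,
\]
where the \emph{scaling function} $\phi$ has orthonormal integer
translates, and the $V_j$ increase with each $j_\nu$, have zero
intersection and dense union, and have commuting projections. We call
it \emph{separable} if $V_0$ is a tensor product of subspaces of the
spaces $L^2(\bR^{d_\nu})$. It is then the tensor product of $r$
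ordinary multiresolution analyses. A BMRA is the case $r=2$, and a
biscaled wavelet \emph{belongs to} a dyadic BMRA if
$V_{0,0}=\bigoplus_{i,j<0}W_{i,j}$.

\section{Dimensions of Limit Periodic Subspaces}

The space $\bigoplus_{i,j<0}W_{i,j}$ is a limit of spaces of larger and
larger level. In this section we attach a dimension to such limits and
prove an integrality theorem for it. The trace that we use is the
standard one for covariant families of operators (see \cite{LPV}), and
the rank metric goes back to von Neumann \cite{vN}.

\subsection{The trace}
Let $\Omega=\varprojlim\bZ^2/2^n\bZ^2$ be the group of pairs of
$2$-adic integers, with normalised Haar measure. Let $\M$ be the von
Neumann algebra of bounded measurable fields $X=(X_\omega)_{\omega\in
\Omega}$ of operators on $\Ltwotwo$, modulo null sets, such that
\[
X_{\omega+k}=T_kX_\omega T_k^*\qquad(k\in\bZ^2).
\]
We regard an operator $X$ of level $n$ as an element of $\M$ by putting
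$X_\omega=T_kXT_k^*$ for any $k\equiv\omega$ modulo $2^n$. In
particular $T_k\in\M$. Since $\bZ^2$ is dense in $\Omega$, an element
of $\M$ which commutes with every $T_k$ is a constant field, that is,
an operator of level $0$.

Let $\chi_k$ be multiplication by the indicator function of
$k+[0,1)^2$. For positive $X\in\M$ define
\[
\tau(X)=\int_\Omega\tr(\chi_0X_\omega\chi_0)\,d\omega .
\]
In terms of Hilbert--Schmidt norms, covariance gives
\[
\tau(X^*X)=\sum_k\int_\Omega\|\chi_kX_\omega\chi_0\|_2^2\,d\omega
=\sum_k\int_\Omega\|\chi_0X_{\omega-k}\chi_{-k}\|_2^2\,d\omega
=\tau(XX^*),
\]
and so $\tau$ is a faithful normal trace. For a projection $E$ of level
$n$ we have
\begin{equation}\label{e:trace}
\tau(E)=\int_{[0,2^{-n})^2}\rank E^{(n)}(\zeta)\,d\zeta .
\end{equation}
Indeed, the range of $E$ has a Parseval frame consisting of the
$2^n\bZ^2$-translates of some functions $f_\mu$, and both sides equal
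$4^{-n}\sum_\mu\|f_\mu\|^2$.

Dilation acts on $\M$ through the normal $*$-homomorphism
\[
\delta_B(X)_\omega=D_BX_{(\omega_1,2\omega_2)}D_B^*,
\]
which agrees with $X\mapsto D_BXD_B^*$ on operators of finite level. We
have $D_B^*\chi_0D_B=\chi_0+\chi_{(0,1)}$, and $\Omega$ is the disjoint
union of two cosets of the image of
$\omega\mapsto(\omega_1,2\omega_2)$. It follows that
\begin{equation}\label{e:scale}
\tau\circ\delta_B=2\tau .
\end{equation}
The map $\delta_A$ is defined symmetrically.

\subsection{Analytic projections}
For projections $E,F\in\M$ of finite trace let $\rho(E,F)$ be the trace
of the range projection of $E-F$. This is a metric. The range
projection in question is $E\vee F-E\wedge F$, and Kaplansky's formula
\cite[Theorem 6.1.7]{KadRin} gives
$\tau(E\vee F)+\tau(E\wedge F)=\tau(E)+\tau(F)$. Hence
\[
\rho(E,F)=2\tau(E\vee F)-\tau(E)-\tau(F).
\]
The same formula, applied to $E\vee F$ and $E\vee E'$, shows that
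\[
\tau(E\vee E'\vee F)-\tau(E\vee F)\le\tau(E\vee E')-\tau(E).
\]
Adding to this the inequality with $E$ and $E'$ interchanged, we obtain
\begin{equation}\label{e:lip}
\rho(E\vee F,E'\vee F)\le\rho(E,E').
\end{equation}

\begin{defn}
A projection is \emph{analytic} if its range is generated, for some
$n$, by the $2^n\bZ^2$-translates of finitely many functions in $\E$.
We write $\R$ for the $\rho$-closure of the set of analytic projections
among the projections of finite trace in $\M$.
\end{defn}

Note that $n$ may be increased at will, by adding finitely many
translates to the generators.

\begin{lem}\label{l:lattice}
If $E,F\in\R$ then $E\vee F$, $E\vee F-F$ and $E\wedge F$ belong to
$\R$. Also $\R$ contains the limit of each of its monotone sequences
with bounded traces, and it is invariant under $\delta_A$, $\delta_B$
and conjugation by each $T_k$.
\end{lem}

\begin{proof}
Suppose first that $E$ and $F$ are analytic, of a common level $n$.
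Clearly $E\vee F$ is analytic. Among the generators of $F$ choose a
maximal family $u_1,\dots,u_p$ for which the Gram determinant
$\Delta(\zeta)$ of the vectors $Z_nu_\mu(\zeta)$ is not identically
zero. Then $\Delta\ne0$ almost everywhere and this family generates the
range of $F$. Let $v$ be a generator of $E$. By Cramer's rule,
$\Delta(\zeta)$ times the component of $Z_nv(\zeta)$ orthogonal to the
$Z_nu_\mu(\zeta)$ is real analytic in $\zeta$. It is therefore
$Z_nv'(\zeta)$ for some $v'\in\E$. These functions $v'$ generate the
range of $E\vee F-F$, which is thus analytic.

By \eqref{e:lip}, and the subadditivity of the trace of range
projections, the operations $E\vee F$ and $E\vee F-F$ are
$\rho$-continuous. So they preserve $\R$. With $G=E\vee F$ we have
$E\wedge F=G-((G-E)\vee(G-F))$, which is then in $\R$. A monotone
sequence with bounded traces converges in the metric $\rho$, by the
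normality of $\tau$. Finally, the maps in the last assertion preserve
analytic projections and multiply $\rho$ by a constant.
\end{proof}

\begin{thm}\label{t:integer}
If $E\in\R$ commutes with $T_k$ for all $k\in\bZ^2$, then $\tau(E)$ is
an integer.
\end{thm}

\begin{proof}
The projection $E$ has level $0$. Let $d$ be the dimension function of
its range, which is integrable on $\bT^2$. By \eqref{e:trace} it
suffices to show that $d$ is constant almost everywhere.

Fix $m\ge0$ and $\varepsilon>0$, and put $J=[0,2^{-m})^2$. Choose an
analytic projection $G$, of level $n\ge m$, with
$\rho(E,G)<\varepsilon$. Let $\Sigma=J\cap2^{-n}\bZ^2$ and let $\Pi$ be
the coordinate projection of $\ell^2(2^{-n}\bZ^2)$ onto
$\ell^2(\Sigma+\bZ^2)$. The operator $E^{(n)}(\zeta)$ is the direct sum
of the operators $E^{(0)}(\zeta+a)$, as $a$ runs through the cosets of
$\bZ^2$ in $2^{-n}\bZ^2$. So
\[
\rank\Pi E^{(n)}(\zeta)=\sum_{a\in\Sigma}d(\zeta+a).
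\]
On the other hand, if $f_1,\dots,f_p\in\E$ are the generators of $G$,
then $\Pi G^{(n)}(\zeta)$ has the same rank as the matrix
$[\hat f_\mu(\zeta+a)]$, with $1\le\mu\le p$ and $a\in\Sigma+\bZ^2$.
The minors of this matrix are real analytic on all of $\bR^2$. Its rank
therefore has a constant value $\kappa$ for almost every
$\zeta\in\bR^2$. Hence, almost everywhere,
\[
\Big|\sum_{a\in\Sigma}d(\zeta+a)-\kappa\Big|
\le\rank\big(E^{(n)}(\zeta)-G^{(n)}(\zeta)\big).
\]
The right side is $2^{-n}\bZ^2$-periodic, and its integral over a
period is $\rho(E,G)$. Integrating over $b+[0,2^{-n})^2$ gives
\[
\Big|\int_{b+J}d(\zeta)\,d\zeta-4^{-n}\kappa\Big|<\varepsilon
\qquad\text{for every }b\in\bR^2 .
\]
Since $\varepsilon$ is arbitrary, the integral of $d$ over $b+J$ does
not depend on $b$. This holds for each $m$, and so $d$ is constant by
Lebesgue's differentiation theorem.
\end{proof}

\section{Invariance of the Negative Dilates}

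Throughout this section $\psi$ is a biscaled wavelet with exponential
decay and $Q_{i,j}$ is the projection onto $W_{i,j}$. The $Q_{i,j}$ are
analytic and are mutually orthogonal in $\M$, with
$\tau(Q_{i,j})=2^{i+j}$. For $\Lambda\subseteq\bZ^2$ write $Q_\Lambda$
for the field $\sum_{(i,j)\in\Lambda}(Q_{i,j})_\omega$.

We first check that the basis remains complete after translation by a
point of $\Omega$. This is a form of the passage from affine to
quasi-affine systems of Ron and Shen \cite{RonShe}, and the estimate is
of the kind used in \cite{HLW}.

\begin{lem}\label{l:complete}
Each field $Q_\Lambda$ is weakly continuous on $\Omega$, and
$Q_{\bZ^2}=I$.
\end{lem}

\begin{proof}
Let $\hat f$ be bounded and supported in a set
$K=\{R^{-1}\le|\xi|,|t|\le R\}$. Such functions $f$ are dense. Put
$\Psi_{i,j}(\xi,t)=\hat\psi(2^{-i}\xi,2^{-j}t)$ and
$\Gamma=2^i\bZ\times2^j\bZ$. For $s\in\bR^2$, Parseval's identity gives
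\begin{equation}\label{e:parseval}
\|Q_{i,j}T_sf\|^2=\int_{\bR^2/\Gamma}\Big|\sum_{m\in\Gamma}
e^{-2\pi\ii\langle s,m\rangle}\hat f(\zeta+m)
\overline{\Psi_{i,j}(\zeta+m)}\Big|^2d\zeta .
\end{equation}
The mean value of this periodic function of $s$ is
$\int|\hat f|^2|\Psi_{i,j}|^2$. By Bessel's inequality every finite sum
of the functions $|\Psi_{i,j}|^2$ is at most $1$ almost everywhere, and
so everywhere by continuity. At a point of a coordinate axis each term
is repeated infinitely often, and so $\hat\psi$ vanishes on both axes.
All derivatives of $\hat\psi$ are in $L^2$, so Hardy's inequality, in
each variable and in both, now gives
\begin{equation}\label{e:hardy}
\int|\hat\psi(\xi,t)|^2(1+|\xi|^{-1})(1+|t|^{-1})\,d\xi\,dt<\infty .
\end{equation}

The sum in \eqref{e:parseval} has at most $C(1+2^{-i})(1+2^{-j})$
nonzero terms, where $C$ denotes a constant depending only on $f$. By
the Cauchy--Schwarz inequality and a change of variables,
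\[
\sup_s\|Q_{i,j}T_sf\|^2\le C(1+2^i)(1+2^j)\int_{K_{i,j}}|\hat\psi|^2,
\]
where $K_{i,j}=\{(2^{-i}\xi,2^{-j}t):(\xi,t)\in K\}$. These sets have
bounded overlap, and on $K_{i,j}$ we have $2^i\le R/|\xi|$ and
$2^j\le R/|t|$. So by \eqref{e:hardy} the suprema are summable over
$(i,j)$. Thus $\langle(Q_\Lambda)_\omega f,f\rangle$ is a uniformly
convergent series of locally constant functions of $\omega$, and is
continuous. When $\Lambda=\bZ^2$ it equals $\|f\|^2$ on the dense
subset $\bZ^2$, and hence everywhere.
\end{proof}

By continuity, $Q_\Lambda$ commutes with the translations $T_k$ in $\M$
if and only if $\bigoplus_\Lambda W_{i,j}$ is shift invariant. In this
case the dimension function of that space has integral
$\sum_\Lambda2^{i+j}$ over $\bT^2$.

\begin{thm}\label{t:dichotomy}
If $\psi$ is a biscaled wavelet with exponential decay, then at least
one of the spaces
\[
C_A=\bigoplus_{i<0}W_{i,0},\qquad C_B=\bigoplus_{j<0}W_{0,j}
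\]
is shift invariant.
\end{thm}

\begin{proof}
Write $T_A=T_{(1,0)}$ and $T_B=T_{(0,1)}$. In $\M$ put
\[
P_A=Q_{\{i<0\}},\qquad P_B=Q_{\{j<0\}},\qquad V=P_AP_B .
\]
Then $\tau(V)=\sum_{i,j<0}2^{i+j}=1$, and $V\in\R$ by Lemma
\ref{l:lattice}. The projection $Q_{i,j}$ commutes with $T_A$ if
$i\ge0$ and with $T_B$ if $j\ge0$. Since $I-P_A=Q_{\{i\ge0\}}$, by
Lemma \ref{l:complete}, $P_A$ commutes with $T_A$. Likewise $P_B$
commutes with $T_B$. Define
\[
N_A=\bigwedge_{l\in\bZ}T_B^lP_AT_B^{-l},\qquad
N_B=\bigwedge_{k\in\bZ}T_A^kP_BT_A^{-k},
\]
and put $M_A=P_A-N_A$ and $M_B=P_B-N_B$. Thus $N_A$ is the largest
subprojection of $P_A$ which commutes with $T_B$, and similarly for
$N_B$. Both $N_A$ and $N_B$ commute with $T_A$ and $T_B$.

The projection $P_A-V=Q_{\{i<0,\,j\ge0\}}$ commutes with $T_B$ and so
lies under $N_A$. Hence $M_A\le V$, and in the same way $M_B\le V$. Now
$M_B$ commutes with $T_B$ and $M_B\le V\le P_A$. So $M_B\le N_A$, that
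is, $M_B$ is orthogonal to $M_A$. Therefore
\begin{equation}\label{e:sum}
\tau(M_A)+\tau(M_B)\le1 .
\end{equation}

Next we show that both traces are integers. The projection
$V-M_A=N_A-(P_A-V)$ is the largest subprojection of $V$ which commutes
with $T_B$. So it equals $\bigwedge_lT_B^lVT_B^{-l}$, and Lemma
\ref{l:lattice} shows that $M_A\in\R$. We have $\delta_B(P_A)=P_A$.
Thus $\delta_B(N_A)=D_BN_AD_B^*$ lies under $P_A$, and it commutes with
$T_A$ and $T_B$. It follows that $\delta_B(N_A)\le N_A$, so that
\[
Y=N_A-\delta_B(N_A)=\delta_B(M_A)-M_A
\]
is a projection. The first expression shows that $Y$ commutes with
$T_A$ and $T_B$. The second shows that $Y\in\R$ and, by
\eqref{e:scale}, that $\tau(Y)=\tau(M_A)$. By Theorem \ref{t:integer},
$\tau(M_A)$ is an integer. By symmetry so is $\tau(M_B)$.

In view of \eqref{e:sum} one of the two projections is zero, say $M_B$.
Then $P_B=N_B$ commutes with $T_A$ and $T_B$, and hence so does
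\[
Q_{\{i<0,\,j=0\}}=\delta_B(P_B)-P_B-Q_{\{i\ge0,\,j=0\}} .
\]
Thus $C_A$ is shift invariant.
\end{proof}

\section{Separability of Rapidly Decaying Wavelets}

In this section we classify the biscaled wavelets with exponential
decay and deduce the main theorem. We begin with the construction
\eqref{e:loop}.

\begin{lem}\label{l:loop}
Let $g\in\Ltwo$ have orthonormal integer translates, let
$w\in L^2(\bT;\Ltwo)$, and define $\psi$ by \eqref{e:loop}. Then
$\{D_A^iT_k\psi:i\in\bZ,\ k\in\bZ^2\}$ is an orthonormal basis of
$\Ltwo\otimes S(g)$ if and only if $w_t$ is a wavelet for almost every
$t$. If this holds, then $\psi$ is a biscaled wavelet if and only if
$g$ is a wavelet.
\end{lem}

\begin{proof}
Formula \eqref{e:loop} defines a unitary map from $L^2(\bT;\Ltwo)$ onto
$\Ltwo\otimes S(g)$ which takes $e^{-2\pi\ii lt}D^iT_kw_t$ to
$D_A^iT_{(k,l)}\psi$. A countable system of the form
$\{e^{-2\pi\ii lt}f_\mu(t)\}_{l,\mu}$ is an orthonormal basis if and
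only if $\{f_\mu(t)\}_\mu$ is one for almost every $t$. This proves the
first assertion. For the second, each condition says that $\Ltwo$ is
the orthogonal sum of the spaces $D^jS(g)$.
\end{proof}

Now let $\psi$ be a biscaled wavelet with exponential decay for which
$C_A$ is shift invariant. Put $\theta=D_A^{-1}\psi$ and $F=\hat\theta$.
The dimension function of $C_A$ has integral $\sum_{i<0}2^i=1$. It is
at least $1$ almost everywhere, since $\theta\in C_A$ and $F\neq0$
almost everywhere. So it equals $1$, and $C_A=S(\theta)$. For $a\ge1$
the function $D_A^{-a}\theta$ also lies in $C_A$, and so its fibres are
multiples of those of $\theta$. By continuity this gives
\begin{equation}\label{e:minor}
F(2^a(\xi+k),t+l)\,F(\xi,t)=F(2^a\xi,t)\,F(\xi+k,t+l)
\end{equation}
for all $\xi,t\in\bR$ and $k,l\in\bZ$.

\begin{lem}\label{l:row}
If $\psi$ has exponential decay and $C_A$ is shift invariant, then
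$\bigoplus_{i\in\bZ}W_{i,0}=\Ltwo\otimes S(g)$ for some $g\in\E$ with
orthonormal integer translates.
\end{lem}

\begin{proof}
Fix $l$, and fix $t$ with $F(\cdot,t)\not\equiv0$. The function
$\xi\mapsto F(\xi,t+l)/F(\xi,t)$ is meromorphic near the real axis. By
\eqref{e:minor}, with $a=1$ and $k=0$, it is invariant under
$\xi\mapsto2\xi$, and its Laurent series at $0$ shows that it is
constant. Thus, for all real $\xi,\xi_0,t$,
\[
F(\xi,t+l)F(\xi_0,t)=F(\xi,t)F(\xi_0,t+l).
\]
Choose $\xi_0$ with $F(\xi_0,\cdot)\not\equiv0$. This function is the
transform of some $f\in\E$, and $F(\xi,t)/\hat f(t)$ is periodic in
$t$. So $\theta$, and hence $\psi$, lies in $\Ltwo\otimes S(f)$. By
Lemma \ref{l:generator}, $S(f)$ has an orthonormal generator $g\in\E$.
Thus $\psi$ has the form \eqref{e:loop} with $w\in L^2(\bT;\Ltwo)$, and
$X=\bigoplus_iW_{i,0}$ is contained in $\Ltwo\otimes S(g)$.

The space $X$ is the closure of the increasing union of the spaces
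$D_A^iC_A$, which are invariant under translation by
$2^{-i}\bZ\times\bZ$. So $X$ contains $T_s\psi$ for all
$s\in\bR\times\bZ$. Suppose that a function in $\Ltwo\otimes S(g)$,
with transform $u(\xi,t)\hat g(t)$, is orthogonal to $X$. Then the
integrable function $u(\xi,t)\overline{\hat w_t(\xi)}$ on
$\bR\times\bT$ has zero Fourier transform. Since $\hat\psi\neq0$ almost
everywhere, $u=0$.
\end{proof}

\begin{thm}\label{t:class}
A function $\psi$ on $\bR^2$ with exponential decay is a biscaled
wavelet if and only if, after possibly interchanging the variables,
\[
\hat\psi(\xi,t)=\hat w_t(\xi)\hat g(t),
\]
where $g$ is a wavelet with exponential decay, $t\mapsto w_t$ is a real
analytic map from $\bT$ to $\Ltwo$, and $w_t$ is a wavelet for almost
every $t$.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma \ref{l:loop}. For necessity we may
assume, by Theorem \ref{t:dichotomy}, that $C_A$ is shift invariant.
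Lemmas \ref{l:row} and \ref{l:loop} then give everything but the
analyticity. The Fourier coefficients of $t\mapsto w_t$ are the
functions $\int\psi(\cdot,y)\overline{g(y-l)}\,dy$. Their norms decay
exponentially in $l$, because $\psi$ and $g$ belong to $\E$.
\end{proof}

\begin{cor}\label{c:bmra}
A biscaled wavelet with exponential decay which belongs to a BMRA is
essentially separable.
\end{cor}

\begin{proof}
Both $C_A=V_{0,1}\ominus V_{0,0}$ and $C_B=V_{1,0}\ominus V_{0,0}$ are
shift invariant. By Lemma \ref{l:row}, in each variable, $W_{0,0}$ is
the intersection of spaces $\Ltwo\otimes S(g)$ and $S(g')\otimes\Ltwo$.
So $W_{0,0}=S(g')\otimes S(g)$.
\end{proof}

To prove the main theorem we combine Liouville's theorem with the idea,
due to Liv\v sic \cite{Liv}, of testing a cocycle on periodic orbits.
The orbits here are those of the doubling map on $\bT$.

\begin{thm}\label{t:main}
Let $\psi$ be a biscaled wavelet.

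\textup{(i)} If $e^{c(|x|+|y|)}\psi\in\Ltwotwo$ for every $c>0$, then
$\psi$ is essentially separable.

\textup{(ii)} If $\psi$ has compact support, then
$\psi(x,y)=\psi_1(x)\psi_2(y)$, where $\psi_1$ and $\psi_2$ are
compactly supported wavelets.
\end{thm}

\begin{proof}
(i) By Theorem \ref{t:dichotomy} we may assume that $C_A$ is shift
invariant. The function $F$ is now entire, so \eqref{e:minor} holds for
complex $t$. Also, for each $t\in\bC$, $F(\cdot,t)$ is the Fourier
transform of an integrable function and so is bounded on $\bR$.

Let $a\ge1$ and $\eta=1/(2^a-1)$. Then $2^a\eta=\eta+1$, and
$2^{an}\eta-\eta$ is an integer for every $n\ge0$. Taking this integer
for $k$ in \eqref{e:minor}, with $\xi=\eta$ and $l=0$, we get
\[
F(2^{a(n+1)}\eta,t)F(\eta,t)=F(\eta+1,t)F(2^{an}\eta,t).
\]
Thus, whenever $F(\eta,t)\ne0$,
\[
F(2^{an}\eta,t)=\Big(\frac{F(\eta+1,t)}{F(\eta,t)}\Big)^nF(\eta,t)
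\qquad(n\ge0).
\]
The left side is bounded in $n$, and so the quotient has modulus at
most $1$. If $F(\eta,\cdot)\not\equiv0$, then this quotient is a
bounded meromorphic function of $t\in\bC$ and so is constant. In any
case, for all $s,t\in\bC$, the identity
\begin{equation}\label{e:ratio}
F(\xi+1,t)F(\xi,s)=F(\xi,t)F(\xi+1,s)
\end{equation}
holds at $\xi=1/(2^a-1)$. These points accumulate at $0$, and so
\eqref{e:ratio} holds for all $\xi$.

Choose a real $s$ with $F(\cdot,s)\not\equiv0$ and define $f\in\E$ by
$\hat f=F(\cdot,s)$. By \eqref{e:ratio}, $F(\xi,t)/\hat f(\xi)$ is
periodic in $\xi$, and so $\theta\in S(f)\otimes\Ltwo$. Together with
Lemma \ref{l:row} this gives $C_A\subseteq S(f)\otimes S(g)$. Both
spaces have dimension function $1$, so they are equal. Finally
\[
W_{0,0}=D_AC_A\ominus C_A=\big(DS(f)\ominus S(f)\big)\otimes S(g).
\]

(ii) This follows from (i) and Lemma \ref{l:compact}.
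\end{proof}

\section{Nonseparable Wavelets with Exponential Decay}

We now show that Theorem \ref{t:main} is sharp, both in the rate of
decay and in the number of generators. Let $h$ be the Haar wavelet.

\begin{thm}\label{t:exp}
For each $c>0$ there is a real valued biscaled wavelet $\psi$, with
$e^{c(|x|+|y|)}\psi\in\Ltwotwo$, which is not essentially separable and
does not belong to any BMRA.
\end{thm}

\begin{proof}
We use the family of Daubechies filters of length four near the Haar
filter. With $z=e^{-2\pi\ii\xi}$ put
\[
\alpha=\cos^2\vartheta+z^2\sin^2\vartheta,\qquad
\beta=(z^2-1)\sin\vartheta\cos\vartheta,
\]
\[
m_\vartheta(\xi)=\tfrac{1+z}2\,\alpha+\tfrac{1-z}2\,\beta
=\sum_{k=0}^3h_k(\vartheta)z^k .
\]
Then $m_\vartheta=\frac{1+z}2q_\vartheta(z)$, where
$q_\vartheta(z)=\alpha-(1-z)^2\sin\vartheta\cos\vartheta$. We have
$q_\vartheta(1)=1$ and $q_0=1$. For real $\vartheta$,
\[
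|m_\vartheta(\xi)|^2+|m_\vartheta(\xi+\tfrac12)|^2
=|\alpha|^2+|\beta|^2=1 .
\]
Choose $\varepsilon_0\in(0,\frac14)$ such that
$2^{-1/4}\le|q_\vartheta|\le2^{1/4}$ on the unit circle for all complex
$\vartheta$ with $|\vartheta|\le\varepsilon_0$. For these $\vartheta$
define
\[
\hat\phi_\vartheta(\xi)=\prod_{j\ge1}m_\vartheta(2^{-j}\xi),\qquad
\psi_\vartheta(x)=2\sum_{k=0}^3(-1)^kh_{3-k}(\vartheta)
\phi_\vartheta(2x-k).
\]
The factors $\frac{1+z}2$ contribute $O((1+|\xi|)^{-1})$ to the product
and the factors $q_\vartheta$ contribute $O((1+|\xi|)^{1/4})$,
uniformly in $\vartheta$. So $\vartheta\mapsto\psi_\vartheta$ is a
holomorphic map of the disc $|\vartheta|<\varepsilon_0$ into $\Ltwo$.
For real $\vartheta$ the filter has no zeros in $[-\frac14,\frac14]$,
and so $\phi_\vartheta$ is a scaling function and $\psi_\vartheta$ is a
real wavelet, both supported in $[0,3]$; see \cite[Chapter 6]{Dau}.

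Take $R>c/2\pi$ and $\varepsilon>0$ with
$\varepsilon\cosh2\pi R<\varepsilon_0$, and put
\[
w_t=\psi_{\varepsilon\cos2\pi t}=\sum_{l\in\bZ}v_le^{-2\pi\ii lt}.
\]
This loop is holomorphic on the strip $|\operatorname{Im}t|\le R$, so
$\|v_l\|=O(e^{-2\pi R|l|})$. The $v_l$ are supported in $[0,3]$, and
they are real because $w_t$ is real and even in $t$. By Lemma
\ref{l:loop},
\[
\psi(x,y)=\sum_{l\in\bZ}v_l(x)h(y-l)
\]
is a biscaled wavelet, and it has the stated decay.

If $\psi$ were essentially separable then, by \eqref{e:esssep}, the
function $|\hat w_t|$ would be the same for almost all $t$. Now
$|\hat\psi_\vartheta|$ determines $|m_\vartheta|$, since
$|\hat\phi_\vartheta(\xi)|^2=\sum_{j\ge1}|\hat\psi_\vartheta(2^j\xi)|^2$,
and so it determines $|q_\vartheta(-1)|=1-2\sin2\vartheta$. This is a
contradiction. The last assertion follows from Corollary \ref{c:bmra}.
\end{proof}

\begin{example}\label{ex:two}
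Let $w$ be a continuous compactly supported wavelet on the line. The
two compactly supported functions
\[
h\otimes Dh,\qquad w\otimes DT_1h
\]
form a biscaled wavelet set. Indeed, their translates and dilates pair
the Haar basis in $x$ with each function $D^jT_{2l}h$ in $y$, and the
basis generated by $w$ with each function $D^jT_{2l+1}h$. The shift
invariant space generated by the two functions is
\[
\big(S(h)\otimes S(Dh)\big)\oplus\big(S(w)\otimes S(DT_1h)\big).
\]
This is not a tensor product, because it does not contain $w\otimes Dh$.
\end{example}

\section{Scaling Functions and Higher Rank Meyer Wavelets}

In this section we determine how much decay is possible in a
nonseparable multiresolution analysis. The first result contains
\cite[Theorem 6.2]{OlpPow}. Its proof does not use the commutativity of
the projections.

\begin{thm}\label{t:scaling}
Let $\phi$ be the scaling function of a multiresolution analysis of any
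rank $r$ in $\Ltwod$. If $\hat\phi$ is continuous, and in particular if
$\phi\in L^1(\bR^d)$, then the multiresolution analysis is separable.
If $\phi$ has compact support, then it is a tensor product of $r$
compactly supported scaling functions.
\end{thm}

\begin{proof}
We have $\sum_{k\in\bZ^d}|\hat\phi(\zeta+k)|^2=1$ almost everywhere,
and by continuity the sum is at most $1$ everywhere. Fix $\nu$ and
write $\zeta=(\xi,\eta)$, with $\xi\in\bR^{d_\nu}$ and $\eta$ the
remaining variables. Then $\hat f_\nu(\xi)=\hat\phi(\xi,0)$ defines a
function $f_\nu\in L^2(\bR^{d_\nu})$.

The matrix $B=\prod_{\mu\ne\nu}A_\mu^*$ fixes $\xi$ and is expansive in
$\eta$. The inclusions between the spaces $V_j$ give
$\bZ^d$-periodic functions $m_n$, for $n\ge1$, with
$\hat\phi(B^n\zeta)=m_n(\zeta)\hat\phi(\zeta)$. Summing the squared
modulus of this identity over integer translates of $\zeta$ shows that
$|m_n|\le1$. So for almost every $(\xi,\eta)$ we have
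\[
\hat\phi(\xi+k,\eta)=m_n(\xi,B^{-n}\eta)\,\hat\phi(\xi+k,B^{-n}\eta)
\qquad(k\in\bZ^{d_\nu},\ n\ge1).
\]
Let $n\to\infty$ through a subsequence along which the first factor
converges. We find that the sequence $(\hat\phi(\xi+k,\eta))_k$ is a
multiple of $(\hat f_\nu(\xi+k))_k$. Thus
$\phi\in S(f_\nu)\otimes L^2$.

This holds for each $\nu$, and so
$V_0\subseteq S(f_1)\otimes\dots\otimes S(f_r)$. The dimension function
of the left side is $1$ and that of the right side is at most $1$, so
the spaces are equal. The last assertion follows from Lemma
\ref{l:compact}.
\end{proof}

Thus the scaling function of a nonseparable BMRA must have a
discontinuous Fourier transform. However the discontinuities can be
confined to a coordinate axis, where the wavelet does not see them. The
scaling function below is of the Meyer type considered in
\cite[Section 7]{OlpPow}. The device of mixing wavelets by means of
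dilation periodic functions comes from Dai and Larson \cite{DaiLar}.

\begin{thm}\label{t:meyer}
There is a nonseparable dyadic BMRA in $\Ltwotwo$ with the following
properties. It has a real valued wavelet $\psi$, not essentially
separable, for which $\hat\psi$ is smooth and compactly supported. Its
scaling function satisfies
\[
|\phi(x,y)|\le C_N(1+|x|)^{-N}(1+|y|)^{-1}
\]
for every $N$, and so lies in $L^p(\bR^2)$ for all $p>1$.
\end{thm}

\begin{proof}
Let $\gamma_0\neq\gamma_1$ be smooth functions on $\bR$ which equal $0$
on $(-\infty,\frac13]$, equal $\frac\pi2$ on $[\frac23,\infty)$, take
values in $(0,\frac\pi2)$ in between, and satisfy
$\gamma(\xi)+\gamma(1-\xi)=\frac\pi2$. For $s\in[0,1]$ put
$\gamma_s=(1-s)\gamma_0+s\gamma_1$. The formulae
\[
\hat\phi_s(\xi)=\cos\gamma_s(|\xi|),\qquad
\hat\psi_s(\xi)=e^{-\pi\ii\xi}\sin\gamma_s(|\xi|)\cos\gamma_s(|\xi|/2)
\]
define Meyer scaling functions and their wavelets
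\cite[Chapters 4 and 5]{Dau}. Let $U_s$ be the unitary operator on
$\Ltwo$ with $U_sD^iT_k\psi_0=D^iT_k\psi_s$ for all $i,k$. It maps
$S(\phi_0)$ onto $S(\phi_s)$, these being the spans of the negative
dilates.

Choose a nonzero smooth function with values in $[0,1]$, compactly
supported in $(\frac13,\frac23)$ and symmetric about $\frac12$. Extend
it from $[\frac13,\frac23]$ to a smooth function $\sigma$ on
$\bR\setminus\{0\}$ by the rules $\sigma(2t)=\sigma(t)=\sigma(-t)$.
Let $U$ be the unitary operator on $\Ltwotwo$ which, after a Fourier
transform in $y$, acts at frequency $t$ as $U_{\sigma(t)}$. Define
\begin{equation}\label{e:meyer}
\hat\psi(\xi,t)=\hat\psi_{\sigma(t)}(\xi)\hat\psi_0(t),\qquad
\hat\phi(\xi,t)=\hat\phi_{\sigma(t)}(\xi)\hat\phi_0(t).
\end{equation}
Since $\sigma(2t)=\sigma(t)$, the operator $U$ takes
$D_A^iD_B^jT_k(\psi_0\otimes\psi_0)$ to $D_A^iD_B^jT_k\psi$. So $\psi$
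is a biscaled wavelet. The function $\hat\psi_0$ vanishes near $0$, so
$\hat\psi$ is smooth and compactly supported. Also $\psi$ is real,
since $\sigma$ is even.

The spaces $V_{i,j}=\bigoplus_{i'<i,\,j'<j}W_{i',j'}$ have all the
properties of a BMRA provided that $\phi$ is an orthonormal generator
of $V_{0,0}=U(S(\phi_0)\otimes S(\phi_0))$. For
$t\in[\frac13,\frac23]$ we have $\sigma(t-1)=\sigma(1-t)=\sigma(t)$.
Thus $\sigma$ agrees on $[-\frac23,\frac23]$, the support of
$\hat\phi_0$, with a function $\tilde\sigma$ of period one. It follows
that $V_{0,0}$ consists of the functions with transform
$\hat f_t(\xi)\hat\phi_0(t)$, where $f\in L^2(\bT;\Ltwo)$ and
$f_t\in S(\phi_{\tilde\sigma(t)})$ for almost all $t$. The functions
$e^{-2\pi\ii lt}T_k\phi_{\tilde\sigma(t)}$ form an orthonormal basis
for the space of such $f$, and they correspond to the integer
translates of $\phi$, as required.

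For $\xi,t\in(\frac13,\frac23)$ we have
\begin{equation}\label{e:tan}
|\hat\psi(\xi,t)/\hat\psi(\xi-1,t)|=\tan\gamma_{\sigma(t)}(\xi).
\end{equation}
This depends on $t$, so \eqref{e:esssep} cannot hold. Hence $\psi$ is
not essentially separable and the BMRA is not separable.

Finally, $\hat\phi$ has compact support and
$|\partial_\xi^a\partial_t^b\hat\phi|\le C_{a,b}|t|^{-b}$. Split it by
a smooth dyadic partition of unity in $t$. Integration by parts shows
that the piece with $|t|$ comparable to $2^{-j}$ contributes at most
$C_N2^{-j}(1+|x|)^{-N}(1+2^{-j}|y|)^{-2}$ to $|\phi(x,y)|$. Summing
over $j\ge0$ gives the stated bound.
\end{proof}

\begin{rem}
Theorem \ref{t:class} does not extend to the Schwartz class. Let
$\sigma$ be the indicator function of $(0,\infty)$. As above,
\eqref{e:meyer} defines a biscaled wavelet $\psi$ in the Schwartz
class. For $t\in(\frac13,\frac23)$ the functions
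$|\hat\psi(\cdot,t)|$ and $|\hat\psi(\cdot,t-1)|$ are not proportional,
so $\psi$ is not of the form \eqref{e:loop}. Nor is it of this form
with the variables interchanged, since the ratio in \eqref{e:tan}
changes when $t$ is replaced by $-t$.
\end{rem}

\end{document}
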